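\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\md}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\imu}{{\rm i}}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}

\title{\bf Planar Dynamics for Massive Particles.\\
Reggeization to All Orders.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high energy behaviour of the sum of all planar graphs of massive
$\varphi^3$ theory in four dimensions is determined, vertex and mass
corrections included. For small fixed coupling the sum is proved to
converge and to equal a single factorized Regge pole, up to a remainder
$O(|s|^{-2+\eta})$ with $\eta$ arbitrarily small. Trajectory and residue
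are convergent power series in the coupling. The intercept is evaluated to
second order.
\end{abstract}

\section{Introduction}

Regge behaviour in $\varphi^3$ theory was first found in the ladder
approximation. Lee and Sawyer \cite{LeeSaw} obtained it from the
Bethe--Salpeter equation, Polkinghorne \cite{Polk1} and Federbush and
Grisaru \cite{FedGri} from the leading logarithms. Boguszynski, Dahmen,
Kretschmer, {\L}ukaszuk and Szymanowski \cite{Source} derived the result
\beq\label{LL}
{\cal M}_2=g^2s^{-1+g^2K(t)} \quad,\quad
K(t)={1\over16\pi^2}\int_0^1{\md\xi\over m^2-t\xi(1-\xi)}
\eeq
from a time ordered collinear dressing operator, keeping leading logarithms
and omitting vertex and mass corrections. It has since been extended to
several channels \cite{Multi} and recovered in effective field theory
\cite{Donoghue}.

More is known order by order. With the help of the Mellin transform
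\cite{BjoWu}, Trueman and Yao \cite{TruYao} and Polkinghorne \cite{Polk2}
summed the non-leading logarithms of the ladders. There are rules for the
asymptotics of any single planar graph \cite{Tikto,Eden}, and Efremov,
Ginzburg and collaborators summed the logarithms of general graphs, see
\cite{Ginzburg}. These summations of general graphs leave open whether the
terms dropped from each graph remain small in the infinite sum.

In general field theory Bros and Viano \cite{BrosViano} showed how Regge
poles arise if the exact Bethe--Salpeter kernel is assumed to have a better
high energy behaviour than the amplitude.

In this paper we treat the sum of all planar graphs, i.\,e.\ the complete
large-$N$ limit of the matrix theory \cite{tHooft1}, without assumptions of
this kind. We shall prove that at small fixed coupling
\beq\label{main0}
A(s,t)=\beta(t)(-s)^{\alpha(t)}+O(|s|^{-2+\eta}) \quad,\quad
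\alpha(t)=-1+g^2K(t)+O(g^4) \quad.
\eeq
The precise statement is given in section \ref{phys}. Planar series are known
to be capable of converging at fixed momenta \cite{Koplik,tHooft2}, but we
know of no earlier proof of Regge asymptotics for such a sum.

The algebra of extracting the pole is that of \cite{TruYao,Polk2}. The new
part is a bound on the continued Mellin transform of an arbitrary planar
graph which is exponential in the number of loops and uniform in the
imaginary part of the Mellin variable.

\section{Planar Graphs}

We cancel tadpoles by a linear counterterm and renormalize the mass on shell.
No other counterterm is needed in four dimensions. All momenta are incoming,
$s=(p_1+p_2)^2$, $t=(p_2+p_3)^2$, and $\lambda=g^2/16\pi^2$.

Let $A(s,t)$ be the sum of the amputated connected graphs that can be drawn
in a disc with the legs in the order $1,2,3,4$. Its Born term is
$g^2/(m^2-s)$. Graphs that are one-particle reducible in the $t$-channel do
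not depend on $s$ and are left out, as is the constant wave function factor
of the legs.

We write $A$ as a sum of skeleton graphs whose lines are full propagators.
For Euclidean $k$ these have the form
\beq\label{prop}
\Delta(k^2)=\int_0^\infty\md a\,\chi(a)\,\e^{-a(k^2+m^2)} \quad,
\eeq
with a function $\chi$ to be constructed in section \ref{mass}. Every planar
embedding of a four-point skeleton is counted once, and every embedding of a
self-energy skeleton with a weight $\nu$.

The value $\nu=1$ gives the colour ordered amplitude of the matrix theory at
$N=\infty$, with $g$ the 't~Hooft coupling. The value $\nu=1/2$ gives the
planar graphs of the one-component theory of \cite{Source}. Indeed, by the
uniqueness of the embedding of 3-connected graphs \cite{Whitney} a four-point
skeleton has one embedding and no symmetry, whereas a self-energy skeleton
with symmetry factor $1/N_s$ has $2/N_s$ embeddings. We allow any
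$0\le\nu\le1$.

Putting $p_i=q_i-q_{i+1}$ we pass to the dual graph $H$. It is a
triangulation of the quadrilateral with corners $1,2,3,4$. It has no loops,
no multiple edges and no edge $24$, since these would represent tadpoles,
self-energy insertions and $t$-channel reducibility. Let $\cG$ be the set of
all such triangulations. A graph with $L$ loops corresponds to an $H$ with $L$
interior vertices and $3L+1$ interior edges. The number of these grows only
exponentially with $L$ \cite{Tutte}.

Each interior edge $e=uv$ carries a parameter $a_e$, which we regard as a
conductance. For a function $f$ on the vertices let $d_ef=f(u)-f(v)$. Let
$\Lambda$ be the matrix of the form $\sum_ea_e(d_ef)^2$ on functions vanishing
at the corners, and $U=\det\Lambda$. The effective conductances $c_{ik}\ge0$
between the corners are defined by
\beq\label{dirichlet}
\min\sum_ea_e(d_ef)^2=\sum_{i<k}c_{ik}\,(f(i)-f(k))^2 \quad,
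\eeq
where the minimum is over the interior values of $f$. The Gaussian loop
integrations give
\begin{align}
A&=g^2\sum_{H\in\cG}\lambda^L\int\prod_e\md a_e\,\chi(a_e)\;
U^{-2}\,\e^{sc_{13}+W} \quad, \label{A}\\
W&=t\,c_{24}+\sum_{i=1}^4p_i^2\,c_{i,i+1}-m^2\sum_ea_e \quad.
\end{align}

It will be useful to admit complex parameters. We choose a unit of mass, fix
$1/2\le\theta<1$ and $B\ge1$, put $T=1+\max(0,-\re t)$, and require
\beq\label{par}
\begin{split}
&\re m^2\ge1/B \quad,\quad |m^2|,\,|p_i^2|\le B \quad,\quad |t|\le BT \quad,\\
&\re p_i^2\le2\theta\,\re m^2 \quad,\quad \re t\le4\theta\,\re m^2 \quad.
\end{split}
\eeq
We also fix $0<\eta\le1/4$. The letter $C$ denotes constants that depend only
on $\theta$, $B$, $\eta$, and ``small $\lambda$'' means $|\lambda|\le1/C$.

Take in \eq{dirichlet} a trial function with values in the plane, with
$f(2)=-f(4)=(1,0)$, $f(1)=f(3)=(0,1)$ and $f=0$ at interior vertices. Then
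$|d_ef|\le1$ on all interior edges, so that
$4c_{24}+2\sum_ic_{i,i+1}\le\sum_ea_e$. Therefore
\beq\label{W}
\re W\le-2\kappa\sum_ea_e-(T-1)\,c_{24} \quad,\quad \kappa={1-\theta\over2B}
\quad.
\eeq

\section{Spanning Forests}

We shall use two known theorems. By the matrix-tree theorem \cite{Chaiken},
$U$ is the sum of the monomials $\prod a_e$ over all spanning forests in which
every tree contains exactly one corner. Similarly $F=Uc_{13}$ is the sum over
spanning forests with three trees, which contain $\{1,3\}$, $\{2\}$ and $\{4\}$,
respectively.

Schnyder's theorem \cite{Schnyder} concerns a triangulation of the sphere
without loops and multiple edges, one face of which is called outer. To each
vertex $w$ not on that face one can assign three incident edges
$o_1(w),o_2(w),o_3(w)$ with the following properties. All assigned edges are
distinct, and for each $i$ the path that follows $o_i$ from any vertex reaches
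the outer face without closing a cycle.

We apply this to $H$ with an edge $24$ added outside and with outer face $124$.
For each $i$ the edges $o_i(w)$ of the interior vertices of $H$ form a forest
that contributes to $U$. A polynomial with positive coefficients is not
smaller than the geometric mean of any of its monomials, so
$U\ge\prod a_e^{1/3}$, the product running over the assigned edges. With
\eq{W} and $|\chi|\le2$, the integral in \eq{A} is thus bounded by $C^{L+1}$
for $\re s\le0$. For small $\lambda$ the series converges uniformly there.

For large $s$ we need a bound on $F$ as well. The neighbours of corner $2$
form a simple path $P$ from $1$ to $3$, and those of corner $4$ a simple path
$P'$. We call an edge common to $P$ and $P'$ a {\em rung}. Thus $uv$ is a rung
if and only if $uv2$ and $uv4$ are faces. Let $Y$ be the set of interior
vertices that are ends of rungs. For $w\in Y$ we call the edges $w2$ and $w4$
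{\em rails} and put
\beq
\sigma_w=a_{w2}+a_{w4} \quad.
\eeq
All remaining interior edges are called {\em ordinary}. Since the $n$ rungs lie
on a simple path, each vertex belongs to at most two of them, and
\beq\label{count}
n-1\le|Y|\le L \quad.
\eeq

Every path from $1$ to $3$ that avoids $2$ and $4$ passes through every rung.
Hence $F=\hat F\prod_ja_j$, where $j$ labels the rungs and $\hat F$ does not
depend on the $a_j$.

Now consider the following two forests. The first consists of $P$, the edges
$w4$ for $w\in P'\setminus P$, and the edges $o_1(w)$ for interior
$w\notin P\cup P'$. The second consists of $P'$, the edges $w2$ for
$w\in P\setminus P'$, and the edges $o_2(w)$ for interior $w\notin P\cup P'$.
In the first forest each interior vertex off $P$ has one outgoing edge, and
these edges lead without cycles to $P$ or to $4$. So this forest contributes to
$F$, and by symmetry so does the second.

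A vertex $w\notin P\cup P'$ is adjacent neither to $2$ nor to $4$, and the edges
$o_i(w)$ are all distinct. Consequently the two forests have only the rungs in
common, and neither contains a rail. Their geometric mean gives
\beq\label{Fb}
\hat F\ge\prod_{e\ {\rm ordinary}}a_e^{\,\mu_e} \quad,\quad 0\le\mu_e\le1/2 \quad.
\eeq

Next let each $w\in Y$ choose one of its two rails, and let every other
interior vertex choose $o_i(w)$. This is a forest of $U$ without rungs. We sum
over the choices of rails and take the geometric mean over $i$. Then
\beq\label{Ub}
U\ge U_0:=\prod_{w\in Y}\sigma_w\prod_{e\ {\rm ordinary}}a_e^{\,\mu'_e}
\quad,\quad 0\le\mu'_e\le1/3 \quad,
\eeq
for all $a_j\ge0$.

\section{Mass Corrections}\label{mass}

If the two legs of a self-energy skeleton are joined, its dual becomes a
triangulation of the sphere without loops or multiple edges, with a marked
edge $12$. It has $L$ further vertices and $3L-1$ further edges. We define $U$
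and $c=c_{12}$ as before, with $1$ and $2$ as corners and the marked edge
omitted. The trial function equal to $0$ and $1$ at the corners and to $1/2$
elsewhere shows that $c\le\sum_ea_e/4$.

The subtraction on the mass shell replaces $\e^{-ck^2}$ by
\beq
\e^{-ck^2}-\e^{cm^2}=-(k^2+m^2)\,\e^{cm^2}\int_0^c\md b\,\e^{-b(k^2+m^2)} \quad.
\eeq
Dyson's equation for \eq{prop} therefore reads
\begin{align}
\chi(a)&=1-\int_0^a\md b\,S(b)\,\chi(a-b) \quad, \label{dyson}\\
S(b)&=\nu\sum_{\rm skeletons}\lambda^L\int\prod_e\md a_e\,\chi(a_e)\;U^{-2}\,
\e^{-m^2(\sum a_e-c)}\,\Theta(c-b) \quad. \nonumber
\end{align}

For $\mu=1$ and $\mu=\eta/2$ we have
\beq\label{sb}
\int\prod_e\md a_e\;U^{-2}c^\mu\,\e^{-3\sum a_e/4B}\le C^L \quad.
\eeq
For $L=1$ this is clear, since $U=a_1+a_2$ and $c\le U/4$. For $L\ge2$ the
marked edge lies in two faces $12u$ and $12u'$ with $u\ne u'$. Schnyder's theorem
with outer face $12u$ gives $U\ge(a_{u1}a_{u2})^{1/2}\prod a_e^{1/3}$, the
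product running over the other edges, and likewise for $u'$. In the geometric
mean of these two bounds no exponent exceeds $5/12$. So $U^{-2}$ is integrable
in each variable separately, and \eq{sb} follows.

On the ball $\sup|\chi|\le2$ of continuous functions, \eq{sb} gives
$\int|S|\,\md b\le C|\lambda|$. It also shows that $\chi\mapsto S$ has a
Lipschitz constant $C|\lambda|$ in these norms, the extra factor $3L-1$ being
harmless. For small $\lambda$, \eq{dyson} is thus a contraction. Its solution
is holomorphic in $\lambda$ and $m^2$, and its Taylor coefficients in $\lambda$
are those of renormalized perturbation theory, because both obey the same
recursion. Finally $\min(c,a)\le a^{1-\eta/2}c^{\eta/2}$ and \eq{sb} yield
\beq\label{chi}
|\chi(a)|\le2 \quad,\quad |\chi(a)-1|\le C\,a^{1-\eta/2} \quad.
\eeq

\section{Mellin Transform}\label{mellin}

Let $z=x+\imu y$. For $1/2\le x<1$ we define
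\beq\label{MH}
M_H(z)=\int\prod_e\md a_e\,\chi(a_e)\;\prod_{j=1}^na_j^{-z}\;\Phi \quad,\quad
\Phi=\hat F^{-z}\,U^{z-2}\,\e^W \quad.
\eeq
By eqs.~(\ref{W}), (\ref{Fb}), (\ref{Ub}) the integral converges absolutely,
and at $x=1/2$ the integral of the modulus is at most $C^{L+1}$. For $\re s<0$
we may therefore insert the Mellin representation of $\e^{sc_{13}}$ in \eq{A}:
\beq\label{inv}
A={g^2\over2\pi\imu}\int_{x=1/2}\md z\,\Gamma(z)(-s)^{-z}M(z) \quad,\quad
M(z)=\sum_{H\in\cG}\lambda^LM_H(z) \quad.
\eeq

The usual continuation beyond $x=1$ by partial integration produces a power of
$|z|$ for each rung, which would spoil the sum over $H$ at large $|y|$. We
shall instead lead each $a_j$ around a small circle. Its radius is
\beq
\rho_j={1\over4(T+r_j)} \quad,\quad r_j=\sum_w{1\over\sigma_w} \quad,
\eeq
where $w$ runs over the interior ends of the rung $j$.

First we need $\Phi$ at complex arguments. Let $J$ be a set of rungs with
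complex $a_j$, $|a_j|\le\rho_j$, the other rungs having $a_j\ge0$. A star will
mark quantities evaluated at $a_j=0$, $j\in J$. If $f$ vanishes at the corners,
Schwarz's inequality gives $|d_jf|^2\le r_j\sum_w\sigma_w|f(w)|^2$, summed over
the same ends. As each $w$ lies on at most two rungs,
\beq\label{form}
\sum_j\rho_j|d_jf|^2\le{1\over2}\sum_{w\in Y}\sigma_w|f(w)|^2
\le{1\over2}\,f^\dagger\Lambda_*f \quad.
\eeq
Regarding $d_j$ as a vector on the interior vertices, we can thus write
\beq
\Lambda=\Lambda_*^{1/2}(1+X)\Lambda_*^{1/2} \quad,\quad
X=\sum_{j\in J}a_j\psi_j\psi_j^{\rm T} \quad,\quad
\psi_j=\Lambda_*^{-1/2}d_j \quad,
\eeq
with $\|X\|\le1/2$ and $|\psi_j|^2\le r_j$. It follows that
$\ln U=\ln U_*+{\rm Tr}\ln(1+X)$ and $\Phi$ are holomorphic in a neighbourhood
of the closed discs. Moreover
\beq
|\partial\ln U/\partial a_j|=|\psi_j^{\rm T}(1+X)^{-1}\psi_j|\le2r_j \quad.
\eeq
Integrating from $a_j=0$ and from $\re a_j$, respectively, we get
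\beq\label{lnU}
|\ln U-\ln U_*|\le n/2 \quad,\quad
|\im\ln U|\le2\sum_{j\in J}r_j\,|\im a_j| \quad.
\eeq

To bound $W$, let $h_i$ be the minimizer in \eq{dirichlet} for the starred
network, equal to $1$ at corner $i$ and to $0$ at the other corners. By the
maximum principle $|d_jh_i|\le1$. Eliminating the interior vertices gives, for
$i\ne k$,
\beq
c_{ik}-c_{ik*}=-\sum_{j\in J}a_j(d_jh_i)(d_jh_k)+f_i^{\rm T}\Lambda^{-1}f_k
\quad,\quad f_i=\sum_{j\in J}a_j(d_jh_i)\,d_j \quad.
\eeq
From \eq{form} and Schwarz's inequality,
$|\Lambda_*^{-1/2}f_i|^2\le\sum\rho_j/2$. Hence
$|c_{ik}-c_{ik*}|\le2\sum\rho_j\le n/2T$, and $|W-W_*|\le Cn$ by \eq{par}.
Collecting these estimates we have, for $1/2\le x<2$,
\beq\label{Phi}
|\Phi|\le C^n\hat F^{-x}U_0^{x-2}\,
\exp\Bigl\{\re W_*+2|y|\sum_{j\in J}r_j|\im a_j|\Bigr\} \quad.
\eeq

We now rewrite the integration over one rung. If $\phi$ is holomorphic for
$|a|\le\rho$ and $x<1$, then $\int_0^\infty\md a\,a^{-z}\chi\phi$ equals
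\beq\label{I}
I\phi=\int_\rho^\infty\md a\,a^{-z}\chi\phi+\int_0^\rho\md a\,a^{-z}(\chi-1)\phi
+\int_0^{2\pi}\md\vartheta\,G_z(\vartheta)\,\phi(\rho\e^{\imu\vartheta})
\eeq
with
\beq
G_z(\vartheta)={\imu\,\rho^{1-z}\,\e^{\imu\vartheta(1-z)}\over\e^{-2\pi\imu z}-1}
\quad,
\eeq
as one checks on the powers $\phi=a^l$. The right hand side of \eq{I}
continues the integral to $x\le2-\eta$, $z\ne1$, and is independent of $\rho$.
We introduce two more operations,
\beq\label{OR}
O\phi=\phi(0) \quad,\quad R=I-{O\over1-z} \quad.
\eeq
By the mean value theorem, $R$ is given by \eq{I} with $G_z$ replaced by
$G_z-1/(2\pi(1-z))$. This difference is regular at $z=1$.

We shall work in two regions, with an exponent $\delta$ attached to each:
\beq
\begin{array}{lll}
{\cal S}: & 1/2\le x\le2-\eta\;,\ \ |z-1|\ge1/8\;, & \delta=\max(0,x-1)+\eta/4\;,\\[2pt]
{\cal D}: & |z-1|\le1/4\;, & \delta=1/3\;.
\end{array}
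\eeq
In both regions $\delta>\max(0,x-1)$, and the numbers $1-\delta$,
$1+\delta-x$ and $x-2\delta$ have positive lower bounds.

In $\cal S$ we have $|\e^{-2\pi\imu z}-1|\ge\max(1,\e^{2\pi y})/C$, so that
\beq\label{G}
|G_z(\vartheta)|\le C\rho^{-\delta}\,\e^{-|y|\hat\vartheta} \quad,\quad
\hat\vartheta=\min(\vartheta,2\pi-\vartheta) \quad.
\eeq
On the circle $2r_j|\im a_j|\le\hat\vartheta_j/2$. Thus \eq{G} compensates the
growth of \eq{Phi} with $|y|$, rung by rung. In $\cal D$ the variable $y$ is
bounded, and the kernel of $R$ is at most $C\rho^{-1/4}$ by the maximum
principle in $z$.

In the first integral of \eq{I} we use $a^{-x}\le\rho^{-\delta}a^{\delta-x}$,
and in the second \eq{chi}. Consequently $I$ in $\cal S$, or $R$ in $\cal D$,
costs at most $C\rho_j^{-\delta}$ per rung, provided a factor $\e^{-\kappa a_j}$
is available for real $a_j$. If $O$ is applied to $k$ rungs and $I$ or $R$ to
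the others, the total cost is at most
\beq\label{cost}
C^n\prod_{j\ {\rm not}\ O}\rho_j^{-\delta}\le
C^n\,T^{\delta(n-k)}\prod_{w\in Y}\Bigl(1+{1\over T\sigma_w}\Bigr)^{2\delta}
\quad.
\eeq

The powers of $T$ are cancelled by the last term of \eq{W}. Let $D_w$ be the
sum of the conductances at $w$ in the starred network. The entries of
$\Lambda_*^{-1}$ are non-negative and its diagonal entries are at least $1/D_w$.
Therefore
\beq
c_{24*}=\sum_{w,w'}a_{w2}(\Lambda_*^{-1})_{ww'}a_{w'4}
\ge\sum_{w\in Y}{a_{w2}a_{w4}\over D_w} \quad.
\eeq
For positive $a,b$ with $\sigma=a+b\le D$ one has
\beq\label{elem}
\Bigl(1+{1\over T\sigma}\Bigr)^{2\delta}\e^{-(T-1)ab/D}
\le\Bigl({4(1+D)^2\over T\,ab}\Bigr)^\delta \quad.
\eeq
For $T\sigma<1$ this follows from $T^2\sigma^2\ge Tab$. For $T\sigma\ge1$ it
follows from $\e^{-(T-1)u}\le\min(1,(1+u)/Tu)$ with $u=ab/D\le D$.

Since $\sum_wD_w\le2\sum_ea_{e*}$, we have
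$\prod_w(1+D_w)^{2\delta}\le C^L\e^{\kappa\sum a_{e*}}$. This uses up half of
the damping in \eq{W} and leaves a factor $\e^{-\kappa a_e}$ for every real
parameter. We apply \eq{elem} to the exponential in \eq{Phi} and then integrate
over the rungs. The product over $Y$ in \eq{cost} cancels, and by \eq{count} the
remaining power of $T$ is $T^{\delta(n-k-|Y|)}\le T^{\delta(1-k)}$.

What is left factorizes completely. Each pair of rails contributes
\beq
\int_0^\infty\!\!\int_0^\infty\md a\,\md b\;(a+b)^{x-2}(ab)^{-\delta}\,
\e^{-\kappa(a+b)}\le C \quad,
\eeq
because $\delta<1$ and $x>2\delta$. Each ordinary edge contributes
\beq
\int_0^\infty\md a\;a^{-x\mu_e-(2-x)\mu'_e}\,\e^{-\kappa a}\le C \quad,
\eeq
because $x\mu_e+(2-x)\mu'_e\le(4+x)/6\le1-\eta/6$.

In this way we arrive at the following bounds. {\em The function $M_H$
continues holomorphically to $\cal S$, with}
\beq\label{b1}
|M_H(z)|\le C^{L+1}\,T \quad.
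\eeq
{\em If in \eq{MH} the operation $O$ is applied to $k$ rungs and $R$ to the
others, the result $M'_H$ is holomorphic in $\cal D$, with}
\beq\label{b2}
|M'_H(z)|\le C^{L+1}\,T^{(1-k)/3} \quad.
\eeq

Holomorphy follows from the theorems of Fubini and Morera, since we have
bounded the integrals of the moduli. It holds also in $t$, $p_i^2$, $m^2$ and
$\lambda$ in the interior of their range, because the radii do not affect the
result and can be held fixed locally.

\section{Reggeization}

By \eq{b1} the series for $M(z)$ converges uniformly in $\cal S$ for small
$\lambda$, and $|M|\le CT$ there. It remains to find the singularities in
$|z-1|<1/8$.

Two members of $\cG$ can be stacked by identifying the boundary path $2,3,4$ of
the first with the path $2,1,4$ of the second. The result lies in $\cG$, and its
rungs are those of the two factors. We write stacking as a product and adjoin
a unit $\emptyset$. Let $E$ be the Born graph, which consists of one rung.

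The two faces at a rung $uv$ fill the quadrilateral $u2v4$. The regions on
either side of it are empty or belong to $\cG$. Hence a graph with $k\ge1$
marked rungs is the same as a product
\beq\label{prod}
H=H_0\,E\,H_1\,E\cdots E\,H_k \quad,\quad H_i\in\cG\cup\{\emptyset\} \quad,
\eeq
with arbitrary factors $H_i$.

In the annulus $1/8\le|z-1|\le1/4$ we substitute $I=R+O/(1-z)$ for every rung
and mark those on which $O$ acts. When the marked parameters vanish, the network
falls into pieces that share only the corners $2$ and $4$. Then $\Lambda$ is
block diagonal, $U$ is multiplicative, and $W$ and $L$ are additive. The forest
formula shows that $\hat F(H)=\prod_i\hat F(H_i)$, with $\hat F(\emptyset)=1$.

The integral therefore factorizes into those of the graphs $H_0E$, $EH_iE$ and
$EH_k$, with $O$ acting on the displayed rungs $E$ and $R$ on all others. With
this prescription, and with $H'$ running over $\cG\cup\{\emptyset\}$, we define
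\beq\label{VK}
V_-=\sum_{H'}\lambda^LM'_{H'E} \quad,\quad
V_+=\sum_{H'}\lambda^LM'_{EH'} \quad,\quad
\cK=\sum_{H'}\lambda^LM'_{EH'E} \quad.
\eeq
Here $L$ is the number of loops of the whole product. We also define
$M_0=\sum_{H\in\cG}\lambda^LM'_H$, with $R$ acting on every rung.

By \eq{b2} these four series converge to holomorphic functions in $\cal D$, and
\beq
|V_\pm-1|\le C|\lambda| \quad,\quad |\cK|\le C|\lambda|\,T^{-1/3} \quad.
\eeq
In $\cK$ the corners $1$ and $3$ are detached from the network, so $\cK$ does not
depend on the $p_i^2$. In the same way $V_-$ involves only $p_1^2,p_4^2$ among
them, and $V_+$ only $p_2^2,p_3^2$. By reflection, $V_-$ and $V_+$ are the same
function.

There are $2^n\le2^{L+1}$ markings of a graph, and $|1-z|^{-k}\le8^{L+1}$ in the
annulus. So the sum over marked graphs converges absolutely and may be
rearranged according to \eq{prod}:
\beq\label{pole}
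M=M_0+\sum_{k=1}^\infty{V_-\,\cK^{k-1}\,V_+\over(1-z)^k}
=M_0+{V_-V_+\over1-z-\cK} \quad.
\eeq
The last expression continues $M$ into the disc. For small $\lambda$ we have
$|\cK|\le1/16$ in $\cal D$. By Rouch\'e's theorem the denominator has exactly one
zero $z=-\alpha$ in $\cal D$. It is simple, lies in $|z-1|\le1/16$ and is
holomorphic in the parameters. It obeys
\beq\label{traj}
\alpha(t)=-1+\cK(-\alpha(t),t) \quad.
\eeq

We can now move the contour in \eq{inv} to $x=2-\eta$, since $M$ is bounded in
$\cal S$ and $\Gamma(z)$ falls like $\e^{-\pi|y|/2}$ up to a power. For
$|\arg(-s)|\le(\pi-\varepsilon)/2$ and all $s\neq0$ this gives
\beq\label{half}
\bigl|A-\beta\,(-s)^\alpha\bigr|\le C_\varepsilon\,|g|^2\,T\,|s|^{-2+\eta}
\quad,\quad
\beta=g^2\,{\Gamma(z)\,V_-V_+\over1+\partial_z\cK}\bigg|_{z=-\alpha} \quad.
\eeq
The trajectory is independent of the external masses, and the residue
factorizes.

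The lowest term of $\cK$ comes from $H'=\emptyset$, which has one interior vertex
and two rails. With $\chi=1$ it is
\beq\label{K1}
\lambda\int\md a\,\md b\,(a+b)^{z-2}\,\e^{-m^2(a+b)+tab/(a+b)}
=\lambda\,\Gamma(z)\int_0^1{\md\xi\over[m^2-t\xi(1-\xi)]^z} \quad.
\eeq
At $z=1$ this equals $g^2K(t)$, so that \eq{LL} is the first approximation to
\eq{half}.

\section{Physical Energies}\label{phys}

So far $s$ has been confined to the left half plane. We now take $m^2$ and $t$
real and $p_i^2=m^2$, and use the freedom left in \eq{par}.

Rescaling all $a_e$ in eqs.~(\ref{A}) and (\ref{dyson}) shows that $A$ is
unchanged when $s,t,p_i^2,m^2,g^2$ are multiplied by the same $\zeta>0$. By
holomorphy this persists for complex $\zeta$, as long as one stays in the domain
of convergence. For $|\arg(-s)|\le\pi-\varepsilon$ we choose
$\zeta=\exp\{-{\imu\over2}\arg(-s)\}$. Then $\zeta$ and $-\zeta s$ both have an
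argument of modulus at most $(\pi-\varepsilon)/2$.

If $t\le t_0<4m^2$, the rotated parameters satisfy \eq{par} strictly, with
$\theta$ and $B$ depending only on $t_0$ and $\varepsilon$. So the rotation
continues $A$, and each of its Taylor coefficients in $g^2$, to this sector, and
\eq{half} applies at the rotated point.

Let $\alpha_\zeta$, $\beta_\zeta$ be the values at that point. For real $\zeta$
near $1$, the uniqueness of the leading term in \eq{half} gives
$\alpha_\zeta=\alpha$ and $\beta_\zeta\zeta^\alpha=\beta$. Both sides are
holomorphic in $\zeta$, so these relations hold along the whole rotation. We have
thus proved the following statement, in units $m=1$.

\medskip
{\em Let $0<\eta\le1/4$, $\varepsilon>0$ and $t_0<4$. There are constants
$g_0>0$ and $C$ such that for $|g|\le g_0$, all $t\le t_0$ and all $s\ne0$ with
$|\arg(-s)|\le\pi-\varepsilon$ the renormalized planar perturbation series on the
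mass shell converges, and its sum satisfies}
\beq\label{main}
\bigl|A(s,t)-\beta(t)(-s)^{\alpha(t)}\bigr|\le C\,|g|^2\,(1+|t|)\,|s|^{-2+\eta}
\quad.
\eeq
{\em The functions $\alpha=-1+g^2K(t)+O(g^4)$ and $\beta=g^2+O(g^4)$, given by
eqs.~(\ref{traj}) and (\ref{half}), are convergent power series in $g^2$.}
\medskip

On the positive $s$-axis the individual graphs have threshold singularities.
There we average with a finite relative energy resolution $\tau>0$, using the
Gaussian $N(\xi)=(2\pi\tau^2)^{-1/2}\e^{-\xi^2/2\tau^2}$. For the term $A^{(l)}$ of
order $g^{2l}$ and $s>0$ we put
\beq
\bar A^{(l)}(s)=\lim_{\varepsilon\to0+}\int\md\xi\,N(\xi)\,
A^{(l)}(s\,\e^{\xi+\imu\varepsilon})
=\int\md\xi\,N(\xi+\imu\pi)\,A^{(l)}(-s\,\e^\xi) \quad.
\eeq
The second form is obtained by shifting the contour. This is allowed because
$N$ is entire and, by Cauchy's estimate in $g^2$, $A^{(l)}$ is bounded in each of
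the sectors above.

Only negative arguments occur in this form, where the series converges
uniformly. Hence $\bar A=\sum_l\bar A^{(l)}$ converges for a range of couplings
that does not depend on $\tau$. Inserting \eq{main} we find
\beq\label{avg}
\bar A(s,t)=\beta(t)\,\e^{-\imu\pi\alpha(t)}\,\e^{\tau^2\alpha(t)^2/2}\,
s^{\alpha(t)}+O(s^{-2+\eta}) \quad,
\eeq
where the constant in the remainder depends on $\tau$ and $t$. The first term is
exactly the average of $\beta(-s-\imu0)^\alpha$. So the Regge pole, with its
phase, governs the physical amplitude at any fixed resolution.

\section{Intercept}

Let us evaluate \eq{traj} to second order at $t=0$, again with $m=1$. Only
$H'=\emptyset$ and $H'=E$ contribute to $\cK$ at this order. Every other $H'$,
including the first vertex correction, gives at least three interior vertices.

With $w=\xi(1-\xi)$ and
\beq
\ell=\sum_{k=0}^\infty\Bigl[{1\over(3k+1)^2}-{1\over(3k+2)^2}\Bigr]=0.7813\ldots
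\eeq
we need the following integrals over $0<\xi<1$:
\beq\label{ints}
\begin{split}
&\int{\md\xi\over1-w}={2\pi\over3\sqrt3} \quad,\qquad
\int\md\xi\,\ln(1-w)={\pi\over\sqrt3}-2 \quad,\\
&\int\md\xi\,{\ln w\over1-w}=-3\ell \quad,\qquad
\int\md\xi\,{\ln w\over(1-w)^2}=-2\ell-{2\pi\over3\sqrt3} \quad.
\end{split}
\eeq
The third follows by expanding $1/(1-w)=(1+\xi)/(1+\xi^3)$. The fourth reduces to
the others through
$3/(1-w)^2=2/(1-w)+\partial_\xi[(\xi+\xi^2)/(1-w)]$.

For $\chi=1$ the term $H'=\emptyset$ is $\lambda\Gamma(z)$. At $z=-\alpha$ this is
$\lambda+\gamma\lambda^2+O(\lambda^3)$, where $\gamma$ is Euler's constant. With
the full $\chi$ and $z=1$ the same term equals
$\lambda\int_0^\infty\md k^2\,\Delta(k^2)^2$. The one-loop self-energy is
$\nu\lambda\Sigma_1$ with $\Sigma_1=-\int\md\xi\,\ln[(1+k^2w)/(1-w)]$. So the mass
correction is $\nu\lambda^2$ times
\beq
2\int_0^\infty{\md k^2\,\Sigma_1\over(1+k^2)^3}
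=\int\md\xi\Bigl[\ln(1-w)-{w\over1-w}-{w^2\ln w\over(1-w)^2}\Bigr]
=1+{\pi\over\sqrt3}-4\ell \quad,
\eeq
where we have integrated by parts in $k^2$.

For $H'=E$ we have $\hat F=1$ and $U=\sigma\sigma'(1+ar)$, with
$r=1/\sigma+1/\sigma'$. At $z=1$ its contribution is $\lambda^2$ times
\begin{align}
&\int\md\sigma\,\md\sigma'\,\e^{-\sigma-\sigma'}\int_0^\infty{\md a\over a}
\Bigl[{\e^{-a}\over1+ar}-\Theta(1-a)\Bigr] \label{K2}\\
&\qquad=-\gamma-\int_0^1\md\xi\int_0^\infty{\md b\over(1+b)^2(b+w)}
=-\gamma-2\ell \quad. \nonumber
\end{align}
Here we have put $\xi=\sigma/(\sigma+\sigma')$ and $b=a/(\sigma+\sigma')$.

Euler's constant cancels in the sum. Restoring the mass, with
$\hat\lambda=g^2/(16\pi^2m^2)$, we obtain
\beq\label{intercept}
\alpha(0)=-1+\hat\lambda+\Bigl[\nu\Bigl(1+{\pi\over\sqrt3}-4\ell\Bigr)-2\ell\Bigr]
\hat\lambda^2+O(\hat\lambda^3) \quad.
\eeq
For the large-$N$ theory the bracket is $1+\pi/\sqrt3-6\ell\approx-1.874$. Its part
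$-2\ell$ is the ladder contribution, which is implicit in \cite{TruYao,Polk2}.

As a check, let the rungs be massless and $\nu=0$. Without the factor $\e^{-a}$,
\eq{K2} becomes $-\gamma-1$, and
$\alpha(0)=-1+\hat\lambda-\hat\lambda^2+\ldots$ This agrees with the exact
intercept $-3/2+(1/4+\hat\lambda)^{1/2}$ of that ladder \cite{Nakanishi}.

\section{Concluding remarks}

The leading logarithmic formula \eq{LL} is the first term of a convergent
expansion. In the complete planar theory all logarithms and all vertex and mass
corrections combine into one Regge pole. What is left is smaller than $1/s$ by
almost a full power of $s$, also after summation over all graphs. The reason is
that two forests of $F$ can be chosen to overlap only in the rungs, so that
nothing but the rungs can produce a singularity before $\re z=2$.

The proof requires a small coupling, whose range we have not estimated
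numerically. On the physical cut it gives the averaged statement \eq{avg} and not
a pointwise one. It does not cover non-planar graphs, which bring further
singularities at angular momentum $-1$ \cite{Gribov,Eden}. For the same reason it
does not bear on the eikonal formula of \cite{Source}, which involves crossed
ladders and whose limitations in $\varphi^3$ theory are discussed in \cite{TikTre}.

\end{document}
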